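\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}
\title[Intrinsic volumes of hyperbolic ellipsoids]{Hyperbolic ellipsoids are not determined by their intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge5$ we show that the hyperbolic space $\HH^n$ contains noncongruent ellipsoids with the same intrinsic volumes. Thus the conjecture of Gusakova and Zaporozhets, recently proved in $\R^n$, fails in constant negative curvature. We also show that uniqueness holds among nearly round hyperbolic ellipsoids, uniformly in their size.
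\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in the hyperbolic space $\HH^n$. For $1\le k\le n$, its intrinsic volume $V_k(K)$ is the invariant measure of the set of totally geodesic subspaces of codimension $k$ that meet $K$. Up to constant factors, $V_n$ is the volume, $V_{n-1}$ is the surface area, and $V_k$ is the quermassintegral $W_{n-k}$.

If $\partial K$ is smooth, with principal curvatures $\kappa=(\kappa_1,\ldots,\kappa_{n-1})$, then the $r$-neighborhood of $K$ has volume
\[
 \Vol(K)+\sum_{l=0}^{n-1}\int_{\partial K}\sigma_l(\kappa)\,dA
 \int_0^r\cosh^{n-1-l}u\,\sinh^l u\,du,
\]
where $\sigma_l$ is the $l$th elementary symmetric polynomial. The coefficients of this Steiner formula and the numbers $V_1(K),\ldots,V_n(K)$ determine each other; see \cite{Sa} and \cite[Proposition~7]{So}.

An ellipsoid in $\HH^n$ is a convex body that is represented by a Euclidean ellipsoid in the Klein model. Up to congruence it is described by its $n$ semiaxes $a_1,\ldots,a_n>0$. So there are as many parameters as intrinsic volumes.

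In $\R^n$, Gusakova and Zaporozhets conjectured that the intrinsic volumes determine an ellipsoid. Petrov and Tarasov \cite{PT} proved this for $n=3$, and Myroshnychenko, Tatarko and Yaskin \cite{MTY} recently proved it for all $n$. The latter authors had earlier treated dual volumes \cite{MTYdual}. Since intrinsic volumes and ellipsoids exist in every space of constant curvature, it is natural to ask whether this theorem is a general fact of integral geometry. We show that it is not.

Define the \emph{distortion} of a hyperbolic ellipsoid to be $\max_{i,j}\sinh a_i/\sinh a_j$.

\begin{theorem}\label{thm:main}
For every $n\ge5$ there are two noncongruent ellipsoids in $\HH^n$ with the same intrinsic volumes $V_1,\ldots,V_n$. Moreover, there is a constant $R$ such that $\HH^5$ contains such pairs with distortion at most $R$ and with all semiaxes arbitrarily large.
\end{theorem}

The two ellipsoids have $r$-neighborhoods of equal volume for every $r\ge0$. By Knoerr's hyperbolic Hadwiger theorem \cite{Kn}, every continuous isometry invariant valuation is a linear combination of $1,V_1,\ldots,V_n$, so no such valuation distinguishes them. In the five-dimensional examples the differences $a_i-a_j$ stay bounded, and hence the ratios $a_i/a_j$ can be made as close to $1$ as we wish. The distortion, however, cannot be close to $1$.

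\begin{theorem}\label{thm:round}
For every $n\ge2$ there is $\varepsilon_n>0$ with the following property. If two ellipsoids in $\HH^n$ have distortion at most $1+\varepsilon_n$ and their intrinsic volumes agree, then they are congruent.
\end{theorem}

As in \cite{PT}, we study the Jacobian of the map from the semiaxes to the intrinsic volumes. After a normalization, this Jacobian has a limit when the ellipsoid grows and its distortion stays bounded. For $n=5$ we show that the limit has one sign near balls, and the opposite sign near certain ellipsoids of revolution. A map that changes orientation cannot be injective, and a degree argument carries the conclusion to higher dimensions.

We do not settle the problem in $\HH^3$ and $\HH^4$, nor on the sphere.

\section{Preliminaries}

We write points of $\R^{n+1}$ as $X=(x_0,x)$ with $x\in\R^n$, put $\langle X,X'\rangle=-x_0x_0'+x\cdot x'$, and use the model
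\[
 \HH^n=\{X:\langle X,X\rangle=-1,\ x_0>0\}.
\]
Then $x$ is a global coordinate, and the volume element is $(1+|x|^2)^{-1/2}dx$. Every ellipsoid is congruent to one of the form
\[
 E(a)=\Big\{X\in\HH^n:\sum_{i=1}^n c_ix_i^2\le1\Big\},
 \qquad c_i=\frac1{\sinh^2a_i};
\]
see \cite[Section~4.4]{IT}. In the Klein coordinate $x/x_0$ this is the ellipsoid with semiaxes $\tanh a_i$. An isometry from $E(a)$ onto $E(a')$ fixes the point $x=0$, which is the center of the smallest ball containing either body. Hence $E(a)$ and $E(a')$ are congruent exactly when $a'$ is a permutation of $a$.

We need two facts about intrinsic volumes. First, if a smooth convex body moves with outer normal velocity $f$, then
\begin{equation}\label{eq:variation}
 \dot V_{n-l}=m_{n,l}\int_{\partial K}f\,\sigma_l(\kappa)\,dA,
 \qquad 0\le l\le n-1,
\end{equation}
with constants $m_{n,l}>0$. This follows from Reilly's formulas \cite{Re}; see \cite[Proposition~3.1]{WX}.

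Second, the invariant measures can be normalized so that, for a compact convex set $K\subset\HH^n\subset\HH^{n+1}$ and $k\le n$, the number $V_k(K)$ is the same in both spaces. Indeed, intersection with $\HH^n$ sends the invariant measure on the subspaces of codimension $k$ that meet $\HH^n$ to an invariant measure on the subspaces of codimension $k$ in $\HH^n$. We use this normalization.

For a symmetric matrix $M$ and a unit vector $\nu\in\R^n$, let $M_\nu$ be the compression of $M$ to $\nu^\perp$. If $M=\diag(m_1,\ldots,m_n)$, then
\begin{equation}\label{eq:compression}
 \det M_\nu=\sum_{i=1}^n\nu_i^2\prod_{j\ne i}m_j.
\end{equation}
A number added to an operator stands for that multiple of the identity. We write
\[
 \Gamma=\diag(\gamma_1,\ldots,\gamma_n),\qquad
 \Delta(\gamma)=\prod_{i<j}(\gamma_j-\gamma_i),\qquad
 \one=(1,\ldots,1).
\]
The uniform probability measure on $S^{n-1}$ is denoted by $d\omega$.

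In determinants, a polynomial of degree at most $n-1$ is identified with the column of its $n$ coefficients, listed by decreasing degree. An increasing affine change of the variable multiplies such a determinant by a positive number.

Finally, let $\Omega\subset\R^n$ be open and connected. We say that a continuous map $F:\Omega\to\R^n$ \emph{changes orientation} if there are open sets $O_\pm$ with compact closure in $\Omega$, and points $y_\pm\notin F(\partial O_\pm)$, such that
\[
 \deg(F,O_-,y_-)<0<\deg(F,O_+,y_+).
\]
Here $\deg$ is the Brouwer degree. Such a map is not injective, because an injective continuous map on $\Omega$ either preserves orientation everywhere or reverses it everywhere. A $C^1$ map whose Jacobian takes both signs changes orientation.

\section{Auxiliary lemmas}

We begin with the principal curvatures of $E(a)$. Put $C=\diag(c_1,\ldots,c_n)$ and parametrize $\partial E(a)$ by $x=C^{-1/2}\omega$, where $\omega\in S^{n-1}$.

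\begin{lemma}\label{lem:curvature}
Let $\varphi=C\omega\cdot\omega$ and $\nu=(1+C)^{1/2}\omega/\sqrt{1+\varphi}$. The principal curvatures of $\partial E(a)$ at $x=C^{-1/2}\omega$ are the eigenvalues of $(1+C)_\nu/\sqrt{1+\varphi}$.
\end{lemma}

\begin{proof}
Let $A=\diag(1,1+c_1,\ldots,1+c_n)$, so that $E(a)=\{X\in\HH^n:\langle AX,X\rangle\le0\}$. At a boundary point, $AX$ is an outer normal vector and $\langle AX,AX\rangle=1+\varphi$. Thus the shape operator is $A_T/\sqrt{1+\varphi}$, where $A_T$ is the compression of $A$ to the tangent space $T=\{X,AX\}^\perp$.

For $z>0$, Jacobi's identity for complementary minors gives
\[
 \det(z+A_T)=\det(z+A)\,\det\big(((z+A)^{-1})_{T^\perp}\big).
\]
The basis $X,(z+A)X$ of $T^\perp$ has Gram determinant $-(1+\varphi)$. In this basis the form $\langle(z+A)^{-1}\cdot,\cdot\rangle$ has the matrix
\[
 \begin{pmatrix}m&-1\\-1&-z\end{pmatrix},\qquad
 m=-\frac{x_0^2}{z+1}+\sum_{i=1}^n\frac{x_i^2}{z+1+c_i}
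  =-\frac1{z+1}\Big(1+\sum_{i=1}^n\frac{\omega_i^2}{z+1+c_i}\Big).
\]
Therefore
\[
 \det(z+A_T)=\det(z+A)\,\frac{1+zm}{1+\varphi}
 =\sum_{i=1}^n\frac{\omega_i^2(1+c_i)}{1+\varphi}\prod_{j\ne i}(z+1+c_j).
\]
By \eqref{eq:compression}, this is $\det\big(z+(1+C)_\nu\big)$.
\end{proof}

Next we separate the size of an ellipsoid from its shape. For $\gamma\in(0,\infty)^n$ and $0<t<1$, let $E_t(\gamma)$ be the ellipsoid with
\begin{equation}\label{eq:Et}
 c_i=\frac{t}{1-t}\,\gamma_i.
\end{equation}
Its distortion does not depend on $t$. The Euclidean case arises in the limit $t\to1$, while all semiaxes tend to infinity as $t\to0$.

For $0\le t\le1$ and $\omega\in S^{n-1}$, put
\[
 \psi=(\Gamma-1)\omega\cdot\omega,\qquad
 \nu=\frac{(1+t(\Gamma-1))^{1/2}\omega}{\sqrt{1+t\psi}},\qquad
 w=\big(t+(1-t)\,\Gamma^{-1}\omega\cdot\omega\big)^{-1/2}.
\]
Let $\rho=(\rho_1,\ldots,\rho_{n-1})$ be the eigenvalues of
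\begin{equation}\label{eq:rho}
 \frac{2}{\sqrt{1+t\psi}}\Big((\Gamma-1)_\nu-\frac{\psi}{1+\sqrt{1+t\psi}}\Big).
\end{equation}
For $0\le l\le n-1$ and $1\le i\le n$, define
\[
 J_{l,i}(\gamma,t)=\int_{S^{n-1}}\omega_i^2\,\sigma_l(\rho)\,w\,d\omega,
 \qquad D(\gamma,t)=\det\big(J_{l,i}(\gamma,t)\big).
\]
These functions are real analytic on $(0,\infty)^n\times[0,1]$, including at $t=0$ and $t=1$.

\begin{lemma}\label{lem:jacobian}
There is a real analytic map $v=(v_0,\ldots,v_{n-1})$ on $(0,\infty)^n\times[0,1]$, symmetric in $\gamma_1,\ldots,\gamma_n$, such that
\begin{equation}\label{eq:dv}
 \frac{\partial v_l}{\partial\gamma_i}=\frac{J_{l,i}}{\gamma_i\sqrt{\det\Gamma}}.
\end{equation}
For $0<t<1$, the vector $v(\gamma,t)$ is the image of $(V_1,\ldots,V_n)(E_t(\gamma))$ under an invertible affine map that does not depend on $\gamma$. The Jacobian of $v(\cdot,t)$ has the sign of $D(\cdot,t)$.
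\end{lemma}

\begin{proof}
Let $0<t<1$ and $\Phi(X)=Cx\cdot x$. When $c_i$ increases at unit speed, the hypersurface $\{\Phi=1\}$ moves with outer normal velocity $-x_i^2/|\nabla\Phi|$, where the gradient is hyperbolic. By the coarea formula and the substitution $x=uC^{-1/2}\omega$,
\begin{align*}
 \int_{\{\Phi=1\}}\frac{g\,dA}{|\nabla\Phi|}
 &=\frac{d}{dr}\Big|_{r=1}\int_{\{\Phi\le r\}}\frac{g(x)\,dx}{\sqrt{1+|x|^2}}\\
 &=\frac{|S^{n-1}|}{2\sqrt{\det C}}\int_{S^{n-1}}
 \frac{g(C^{-1/2}\omega)\,d\omega}{\sqrt{1+C^{-1}\omega\cdot\omega}}
\end{align*}
for every continuous $g$. By \eqref{eq:Et}, we have $(1+C^{-1}\omega\cdot\omega)^{-1/2}=\sqrt t\,w$. Hence \eqref{eq:variation} gives
\begin{equation}\label{eq:dV}
 \frac{\partial}{\partial\gamma_i}V_{n-l}(E_t(\gamma))
 =-\frac{m_l(t)}{\gamma_i\sqrt{\det\Gamma}}\int_{S^{n-1}}\omega_i^2\,\sigma_l(\kappa)\,w\,d\omega,
 \qquad m_l(t)>0.
\end{equation}

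We also have $(1-t)(1+C)=1+t(\Gamma-1)$ and $(1-t)(1+\varphi)=1+t\psi$. Comparing Lemma~\ref{lem:curvature} with \eqref{eq:rho}, we find
\[
 \rho_j=\frac2t\big(\sqrt{1-t}\,\kappa_j-1\big).
\]
So the numbers $\sigma_l(\rho)$ are obtained from the numbers $\sigma_l(\kappa)$ by an invertible triangular matrix that depends only on $t$. By \eqref{eq:dV}, the right-hand sides of \eqref{eq:dv} are the partial derivatives of $n$ independent linear combinations of $V_1,\ldots,V_n$.

For all $t\in[0,1]$, define $v_l(\gamma,t)$ by integrating the one-form with coefficients \eqref{eq:dv} along the segment from $\one$ to $\gamma$. This function is analytic and symmetric. For $0<t<1$ the form is exact, which proves the assertions for these $t$. Identity \eqref{eq:dv} extends to $t=0$ and $t=1$ by continuity.
\end{proof}

The determinant $D$ vanishes when two of the $\gamma_i$ coincide. To find its sign near such points, we write its columns as values of a single function. We use Dirichlet averages, for which we refer to \cite{Ca}.

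The vector $y=(\omega_1^2,\ldots,\omega_n^2)$ has the Dirichlet distribution with all parameters equal to $1/2$. Let $b$ be independent of $y$ with distribution $\mathrm{Beta}(1,n/2)$. Then $((1-b)y,b)$ has the Dirichlet distribution with parameters $(1/2,\ldots,1/2,1)$. For $\gamma\in\R^n$ consider the polynomials
\[
 P(u)=\prod_{j=1}^n(u+2\gamma_j),\qquad \Psi(u,z)=\frac{P(u)-P(-2z)}{u+2z}.
\]
From now on $x$ is a real variable. Put
\begin{equation}\label{eq:Pi}
 \Pi(x,z)=(1-b)\sum_{j=1}^ny_j\Psi(u,\gamma_j)+b\,\Psi(u,z),
 \qquad u=x-(1-b)\sum_{j=1}^ny_j\gamma_j-bz.
\end{equation}
This is a homogeneous polynomial of degree $n-1$ in $(x,z,\gamma)$ with random coefficients. If $z$ and all $\gamma_j$ are positive, we also put
\begin{equation}\label{eq:G}
 G(z)=\EE\bigg[\Pi(x,z)\Big((1-b)\sum_{j=1}^n\frac{y_j}{\gamma_j}+\frac bz\Big)^{-1/2}\bigg].
\end{equation}
Thus $G(z)$ is a polynomial in $x$ whose coefficients depend smoothly on $(z,\gamma)$.

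\begin{lemma}\label{lem:dirichlet}
For $\gamma\in\R^n$,
\begin{equation}\label{eq:unweighted}
 \int_{S^{n-1}}\omega_i^2\det(x+2\Gamma_\omega-\Gamma\omega\cdot\omega)\,d\omega
 =\frac1n\,\EE\,\Pi(x,\gamma_i).
\end{equation}
For $\gamma\in(0,\infty)^n$,
\begin{equation}\label{eq:alternant}
 D(\gamma,0)=n^{-n}\det\big(G(\gamma_1),\ldots,G(\gamma_n)\big).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying the density of $y$ by $ny_i$ raises its $i$th parameter from $1/2$ to $3/2$. Hence, for continuous $f$,
\begin{equation}\label{eq:bias}
 \EE\,y_if(y)=\frac1n\,\EE f\big((1-b)y+be_i\big),
\end{equation}
where $e_i$ is the $i$th coordinate vector. By \eqref{eq:compression},
\[
 \det(x+2\Gamma_\omega-\Gamma\omega\cdot\omega)=\sum_{j=1}^ny_j\Psi(x-y\cdot\gamma,\gamma_j).
\]
Applying \eqref{eq:bias} to this function gives \eqref{eq:unweighted}.

At $t=0$ the operator \eqref{eq:rho} is $2\Gamma_\omega-\Gamma\omega\cdot\omega-1$, and $w=(\sum_jy_j/\gamma_j)^{-1/2}$. So \eqref{eq:bias} also gives
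\[
 \sum_{l=0}^{n-1}J_{l,i}(\gamma,0)\,(x+1)^{n-1-l}=\frac1n\,G(\gamma_i).
\]
A shift of $x$ does not change the determinant, and \eqref{eq:alternant} follows.
\end{proof}

The last lemma of this section allows us to raise the dimension. Let
\[
 \Omega_n=\{a\in\R^n:a_1>\cdots>a_n>0\},\qquad F_n(a)=(V_1,\ldots,V_n)(E(a)).
\]

\begin{lemma}\label{lem:induction}
If $F_n$ changes orientation on $\Omega_n$, then $F_{n+1}$ changes orientation on $\Omega_{n+1}$.
\end{lemma}

\begin{proof}
Let $O$ be open with compact closure in $\Omega_n$, and let $y\notin F_n(\partial O)$. It suffices to show that $\deg(F_n,O,y)$ also occurs as a degree of $F_{n+1}$.

Write $F_{n+1}(a,h)=(F(a,h),V(a,h))$, where $V$ is the last component. As $h\downarrow0$, the ellipsoids $E(a,h)$ decrease to $E(a)\subset\HH^n$. By compactness, a subspace meets all of them exactly when it meets $E(a)$. Hence $F(a,h)\to F_n(a)$ and $V(a,h)\to0$ monotonically. By Dini's theorem the convergence is uniform on $\overline O$.

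Choose $0<h_2<\min_{\overline O}a_n$ so small that
\[
 |F(a,h)-F_n(a)|<\operatorname{dist}(y,F_n(\partial O)),\qquad a\in\overline O,\quad 0<h\le h_2.
\]
Then choose $m>0$, and after that $h_1\in(0,h_2)$, so that $V(a,h_1)<m<V(a,h_2)$ on $\overline O$. On the boundary of $O\times(h_1,h_2)$, the linear homotopy between $F_{n+1}$ and
\[
 (a,h)\longmapsto\Big(F_n(a),\ m+h-\frac{h_1+h_2}2\Big)
\]
avoids the point $(y,m)$. Therefore $\deg(F_{n+1},O\times(h_1,h_2),(y,m))=\deg(F_n,O,y)$.
\end{proof}

\section{Main lemmas}

We first find the sign of $D$ near balls. The leading term turns out not to depend on $t$.

\begin{lemma}\label{lem:ball}
Let $d=n(n-1)/2$. There is a constant $\alpha=\alpha(n)>0$ such that, for every $h\in\R^n$ and $t\in[0,1]$,
\[
 \lim_{\varepsilon\downarrow0}\varepsilon^{-d}D(\one+\varepsilon h,t)=(-1)^d\alpha\,\Delta(h).
\]
\end{lemma}

\begin{proof}
Let $H=\diag(h_1,\ldots,h_n)$ and $\gamma=\one+\varepsilon h$. As $\varepsilon\downarrow0$, we have $\nu\to\omega$ and $w\to1$ uniformly. By \eqref{eq:rho},
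\[
 \varepsilon^{-l}J_{l,i}\longrightarrow\int_{S^{n-1}}\omega_i^2\,\sigma_l(2H_\omega-H\omega\cdot\omega)\,d\omega,
\]
where $\sigma_l$ is applied to the eigenvalues. By \eqref{eq:unweighted}, this limit is $Q_l(h_i)/n$. Here $Q_l(z)$ is the coefficient of $x^{n-1-l}$ in $\EE\,\Pi(x,z)$, formed with $h$ in place of $\gamma$.

The polynomial $Q_l$ is homogeneous of degree $l$ in $(z,h)$. Its coefficient $\alpha_l$ of $z^l$ therefore does not depend on $h$, and
\[
 \det\big(Q_l(h_i)\big)=\alpha_0\cdots\alpha_{n-1}\,\Delta(h).
\]
To find the sign of $\alpha_l$, set $h=0$. Then \eqref{eq:Pi} becomes
\[
 \Pi(x,z)=(x-bz)^{n-1}+b\sum_{j=1}^{n-1}(x-bz)^{n-1-j}(-2z)^j.
\]
As a polynomial in $x$ and $-z$, this has positive coefficients. Thus $(-1)^l\alpha_l>0$ for all $l$, which proves the lemma.
\end{proof}

For $n=5$ we have $d=10$, so Lemma~\ref{lem:ball} gives points $\gamma$ with increasing coordinates at which $D(\gamma,0)>0$. We now show that the other sign also occurs.

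\begin{lemma}\label{lem:negative}
Let $n=5$. There are numbers $0<\gamma_1<\cdots<\gamma_5$ such that $D(\gamma,0)<0$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. Let $\gamma_5=1+\delta$, and let $\gamma_1<\cdots<\gamma_4$ tend to $\delta$. Passing to divided differences in \eqref{eq:alternant}, we get
\begin{equation}\label{eq:confluent}
 \frac{5^5D(\gamma,0)}{\Delta(\gamma_1,\ldots,\gamma_4)}\longrightarrow
 \det\Big(G(\delta),\,G'(\delta),\,\frac{G''(\delta)}2,\,\frac{G'''(\delta)}6,\,G(1+\delta)\Big).
\end{equation}
On the right, and in the rest of the proof, $G$ is formed with $\gamma=(\delta,\delta,\delta,\delta,1+\delta)$. Substitute
\[
 z=\frac{\delta}{1-\tau}=\delta(1+\eta),\qquad \eta=\frac\tau{1-\tau},
\]
and write $G(z)=G_0+G_1\tau+G_2\tau^2+G_3\tau^3+\cdots$. The limit in \eqref{eq:confluent} equals $\delta^{-6}\mathcal D$, where
\[
 \mathcal D=\det\big(G_0,G_1,G_2,G_3,G(1+\delta)\big).
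\]
It is enough to prove that $\mathcal D<0$ for small $\delta$. All error terms below refer to $\delta\to0$, and they remain valid after up to three differentiations in $\tau$ near $\tau=0$.

\medskip
\noindent\emph{Step 1. Expansion of $\Pi$.}
Put
\[
 s=(1-b)(y_1+\cdots+y_4)+b,\qquad \beta=\frac bs.
\]
These variables are independent, with distributions $\mathrm{Beta}(3,1/2)$ and $\mathrm{Beta}(1,2)$. With $u$ as in \eqref{eq:Pi}, let
\[
 Y=u+2\delta=x+\delta-1+s-\delta s\beta\eta.
\]
Then $P(u)=Y^4(Y+2)$, and
\begin{gather*}
 \Psi(u,1+\delta)=Y^4,\qquad \Psi(u,\delta)=Y^3(Y+2),\\
 \Psi(u,z)=(Y+2)(Y^3-2\delta\eta Y^2+4\delta^2\eta^2Y-8\delta^3\eta^3)+16\delta^4\eta^4.
\end{gather*}
In \eqref{eq:Pi} these three polynomials have the weights $1-s$, $s(1-\beta)$ and $s\beta$. Hence
\[
 \Pi=Y^4+2sY^3+s\beta(Y+2)(-2\delta\eta Y^2+4\delta^2\eta^2Y)+O(\delta^3).
\]

We use $\xi=2x+2\delta-1$ as the variable in place of $x$. This does not affect the sign of $\mathcal D$. Put $S=2s$ and $U=\xi+S-1$, so that $2Y=U-\delta S\beta\eta$. Expanding in $\delta$ gives
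\begin{equation}\label{eq:Pi-expansion}
 16\,\Pi=\phi_0+\delta\beta\eta\,\phi_1+\delta^2(\beta^2\eta^2\phi_2+\beta\eta^2\phi_3)+O(\delta^3),
\end{equation}
where
\begin{align*}
 \phi_0&=U^4+2SU^3, & \phi_1&=-S\big(6U^3+(6S+8)U^2\big),\\
 \phi_2&=S^2\big(12U^2+(6S+16)U\big), & \phi_3&=8S(U^2+4U).
\end{align*}

\medskip
\noindent\emph{Step 2. Expansion of $G$.}
Let $[f]$ denote the mean of $f$ when $S=1+\cos\theta$ and $\theta$ is uniform on $[0,\pi]$. Under this law $s$ has density proportional to $s^{-1/2}(1-s)^{-1/2}$. Relative to it, $\mathrm{Beta}(3,1/2)$ has density proportional to $s^{5/2}$.

Put $B=1-\beta\tau$ and $\varepsilon=\delta/(1+\delta)$. The weight in \eqref{eq:G} is $\sqrt\delta\,(sB+\varepsilon(1-s))^{-1/2}$. Up to a positive factor depending only on $\delta$, the polynomial $G(z)$ is therefore equal to
\begin{equation}\label{eq:G-tilde}
 \widetilde G=\EE_\beta\Big[16\,\Pi\cdot S^2\Big(B+\varepsilon\,\frac{2-S}{S}\Big)^{-1/2}\Big].
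\end{equation}
Here the brackets denote the mean just defined, and $\EE_\beta$ is the expectation in $\beta$. By Taylor's formula,
\begin{equation}\label{eq:weight}
\begin{aligned}
 S^2\Big(B+\varepsilon\,\frac{2-S}{S}\Big)^{-1/2}
 ={}&S^2B^{-1/2}-\frac\varepsilon2\,S(2-S)B^{-3/2}\\
 &+\frac{3\varepsilon^2}8(2-S)^2B^{-5/2}+O\big(\varepsilon^2\min\{1,\varepsilon/S\}\big).
\end{aligned}
\end{equation}
The remainder bound is uniform in $S$ and $\beta$. By dominated convergence, the mean of the remainder is $o(\delta^2)$.

Define the following polynomials in $\xi$:
\begin{gather*}
 p_0=[S^2\phi_0],\qquad p_1=[S(2-S)\phi_0],\qquad p_2=[(2-S)^2\phi_0],\\
 q_0=[S^2\phi_1],\qquad q_1=[S(2-S)\phi_1],\qquad r_0=[S^2\phi_2],\qquad r_1=[S^2\phi_3].
\end{gather*}

For the last column of $\mathcal D$ we have $z=1+\delta$, and we take $s=(1-b)(y_1+\cdots+y_4)$ instead. Then $16\,\Pi=\phi_0$. The distribution of $s$ is now $\mathrm{Beta}(2,3/2)$, whose relative density is proportional to $s^{3/2}(1-s)$. So $G(1+\delta)$ is a positive multiple of
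\begin{equation}\label{eq:L}
 L=\Big[\phi_0\,S(2-S)\Big(1+\varepsilon\,\frac{2-S}S\Big)^{-1/2}\Big]
 =p_1-\frac\varepsilon2\,p_2+o(\delta),
\end{equation}
again by dominated convergence.

We may add to $\widetilde G$ the product of $L$ with a function of $\tau$, since this only adds multiples of the last column to the others. From \eqref{eq:Pi-expansion}--\eqref{eq:L} we obtain
\begin{equation}\label{eq:G-hat}
 \widehat G:=\widetilde G+\frac\varepsilon2\,L\,\EE B^{-3/2}
 =p_0f_0+\delta\,q_0f_1+\delta^2K+o(\delta^2).
\end{equation}
Here
\begin{equation}\label{eq:K}
 K=p_2g_1+q_1g_2+r_0g_3+r_1g_4,
\end{equation}
and the functions of $\tau$ are
\begin{align*}
 f_0&=\EE B^{-1/2}, & f_1&=\eta\,\EE\beta B^{-1/2},\\
 g_1&=\tfrac38\EE B^{-5/2}-\tfrac14\EE B^{-3/2}, & g_2&=-\tfrac12\eta\,\EE\beta B^{-3/2},\\
 g_3&=\eta^2\,\EE\beta^2B^{-1/2}, & g_4&=\eta^2\,\EE\beta B^{-1/2}.
\end{align*}
Thus $\mathcal D$ has the sign of $\det(\widehat G_0,\widehat G_1,\widehat G_2,\widehat G_3,L)$, where $\widehat G_j$ is the coefficient of $\tau^j$ in $\widehat G$.

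\medskip
\noindent\emph{Step 3. The coefficients.}
We have $U=\xi+\cos\theta$. The means of $\cos^2\theta$, $\cos^4\theta$, $\cos^6\theta$ are $1/2$, $3/8$, $5/16$, and odd powers have mean zero. This gives the coefficients in the table below. Its last two columns list the values of the linear forms
\[
 \Lambda=(2,5,-6,4,0),\qquad \Lambda'=\tfrac1{280}(-9,12,-2,-16,40)
\]
on the vector of coefficients.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccccc|cc}
 &\xi^4&\xi^3&\xi^2&\xi&1&\Lambda&\Lambda'\\ \hline
 p_0&3/2&9&33/2&51/4&57/16&0&0\\
 q_0&0&-15&-80&-405/4&-40&0&0\\
 p_1&1/2&1&3/2&3/4&3/16&0&0\\ \hline
 p_2&3/2&-3&9/2&-9/4&9/16&-48&0\\
 q_1&0&-3&-10&-29/4&-5/2&16&0\\
 r_0&0&0&105/2&805/4&1057/8&490&7\\
 r_1&0&0&20&110&73&320&4
\end{array}
\]
Similarly, $\EE\beta=1/3$, $\EE\beta^2=1/6$ and $\EE\beta^3=1/10$. The binomial series gives the next table, in which
\[
 N=(7,-60,48,0),\qquad N'=\tfrac38(-13,162,-304,160)
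\]
are linear forms on the first four Taylor coefficients.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cccc|cc}
 &1&\tau&\tau^2&\tau^3&N&N'\\ \hline
 f_0&1&1/6&1/16&1/32&0&0\\
 f_1&0&1/3&5/12&109/240&0&0\\ \hline
 g_1&1/8&3/16&25/128&49/256&-1&0\\
 g_2&0&-1/6&-7/24&-37/96&-4&0\\
 g_3&0&0&1/6&23/60&8&4\\
 g_4&0&0&1/3&3/4&16&7
\end{array}
\]

\medskip
\noindent\emph{Step 4. The sign.}
Replace the columns $\widehat G_1$, $\widehat G_2$, $\widehat G_3$ by $3\widehat G_1-\frac12\widehat G_0$, $N\widehat G$, $N'\widehat G$. This operation is triangular with positive diagonal, so it preserves the sign of the determinant. By \eqref{eq:L} and \eqref{eq:G-hat}, the five columns become
\[
 p_0+o(1),\quad \delta\,(q_0+o(1)),\quad \delta^2(NK+o(1)),\quad \delta^2(N'K+o(1)),\quad p_1+o(1).
\]
Moving the last column to the third place is an even permutation. It remains to check that
\[
 \det(p_0,q_0,p_1,NK,N'K)<0.
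\]
Replace the fourth and fifth rows by the values of $\Lambda$ and $\Lambda'$. This operation is again triangular with positive diagonal, and it makes the matrix block triangular. The first diagonal block has determinant
\[
 \det\begin{pmatrix}3/2&0&1/2\\9&-15&1\\33/2&-80&3/2\end{pmatrix}=-150.
\]
By \eqref{eq:K} and the two tables, the second block is
\[
 \begin{pmatrix}-48&16&490&320\\0&0&7&4\end{pmatrix}
 \begin{pmatrix}-1&0\\-4&0\\8&4\\16&7\end{pmatrix}
 =\begin{pmatrix}9024&4200\\120&56\end{pmatrix}.
\]
Its determinant is $1344$. The product $-150\cdot1344$ is negative, so $\mathcal D<0$ for all sufficiently small $\delta$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:round}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=5$, and consider the convex set
\[
 \Omega=\{\gamma\in\R^5:0<\gamma_1<\cdots<\gamma_5\}.
\]
By Lemmas~\ref{lem:ball} and~\ref{lem:negative}, there are $\gamma^+,\gamma^-\in\Omega$ with $D(\gamma^-,0)<0<D(\gamma^+,0)$. By continuity,
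\[
 D(\gamma^-,t)<0<D(\gamma^+,t)
\]
for all sufficiently small $t>0$.

Fix a connected open set $O$ that contains $\gamma^+$ and $\gamma^-$ and has compact closure in $\Omega$. By Lemma~\ref{lem:jacobian}, for small $t>0$ the Jacobian of the map
\[
 \gamma\longmapsto(V_1,\ldots,V_5)(E_t(\gamma))
\]
takes both signs on $O$. This map therefore changes orientation and is not injective on $O$. So there are distinct $\gamma,\gamma'\in O$ for which $E_t(\gamma)$ and $E_t(\gamma')$ have the same intrinsic volumes. Both vectors have increasing coordinates, so these ellipsoids are not congruent. Their distortions are at most $R=\max_{\overline O}\sqrt{\gamma_5/\gamma_1}$. By \eqref{eq:Et}, all their semiaxes tend to infinity as $t\to0$. This proves both assertions for $n=5$.

For fixed $t$, formula \eqref{eq:Et} defines a diffeomorphism $\gamma\mapsto a$ from $\Omega$ onto $\Omega_5$. Hence $F_5$ changes orientation on $\Omega_5$. By Lemma~\ref{lem:induction}, the map $F_n$ changes orientation on $\Omega_n$ for every $n\ge5$, and so it is not injective. Distinct points of $\Omega_n$ give noncongruent ellipsoids, which completes the proof.
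\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
As in \cite{MTY}, we use elementary symmetric polynomials as coordinates. Put
\[
 e(\gamma)=\big(\sigma_1(\gamma-\one),\ldots,\sigma_n(\gamma-\one)\big).
\]
The vector $e(\gamma)$ determines $\gamma$ up to a permutation, and the Jacobian of $e$ is $\pm\Delta(\gamma)$.

Fix $t_0\in[0,1]$. The map $v$ of Lemma~\ref{lem:jacobian} is analytic and symmetric in $\gamma$. By the analytic form of the fundamental theorem on symmetric functions, near $(\one,t_0)$ we have
\[
 v(\gamma,t)=\widetilde v(e(\gamma),t),
\]
where $\widetilde v$ is analytic in a full neighborhood of $(0,t_0)$. By \eqref{eq:dv} and Lemma~\ref{lem:ball}, the Jacobian of $\widetilde v(\cdot,t_0)$ at $0$ equals $\pm\alpha\ne0$. Hence $(e,t)\mapsto(\widetilde v(e,t),t)$ is injective near $(0,t_0)$.

Since $[0,1]$ is compact, we obtain $\varepsilon_n>0$ with the following property. If all coordinates of $\gamma$ and $\gamma'$ lie in
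\[
 I=\big[(1+\varepsilon_n)^{-2},(1+\varepsilon_n)^2\big]
\]
and $v(\gamma,t)=v(\gamma',t)$ for some $t\in[0,1]$, then $\gamma'$ is a permutation of $\gamma$.

Now let $E(a)$ and $E(a')$ have the same intrinsic volumes and distortion at most $1+\varepsilon_n$. The intervals $[\min a_i,\max a_i]$ and $[\min a_i',\max a_i']$ have a common point $r$, since otherwise one ellipsoid would lie in the interior of the other and have smaller volume. Put $t=1/\cosh^2r$. By \eqref{eq:Et}, we have $E(a)=E_t(\gamma)$ and $E(a')=E_t(\gamma')$, where
\[
 \gamma_i=\frac{\sinh^2r}{\sinh^2a_i}\in I,\qquad
 \gamma_i'=\frac{\sinh^2r}{\sinh^2a_i'}\in I.
\]
Lemma~\ref{lem:jacobian} gives $v(\gamma,t)=v(\gamma',t)$. Therefore $a'$ is a permutation of $a$, and the ellipsoids are congruent.
\end{proof}

\end{document}
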